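\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\md}[1]{\ (\mathrm{mod}\ #1)}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\baselineskip=17pt

\title{A short proof of Paley's bound for every even order}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Goldmakher and Lamzouri extended Paley's lower bound for quadratic character sums to characters of each fixed even order. We give a short proof of their theorem. It consists of integrating the character sum against one Fej\'er kernel whose frequencies lie in an arithmetic progression. The only arithmetic needed is quadratic reciprocity and the size of a Gauss sum.
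\end{abstract}

\maketitle

\section{Introduction}

The cancellation in the partial sums of a nonprincipal Dirichlet character $\chi\md{q}$ is measured by
\[
M(\chi) := \max_{0\leq t \leq q} \bigg|\sum_{1\leq n \leq t} \chi(n)\bigg| .
\]
The P\'olya--Vinogradov inequality states that $M(\chi)\ll\sqrt q\log q$, and under the Generalized Riemann Hypothesis (GRH) Montgomery and Vaughan \cite{MV} replaced $\log q$ by $\log\log q$. Goldmakher and Lamzouri \cite{GLeven} showed that no further saving is possible for characters of a given even order. This note contains a simpler proof of their result.

\begin{Thm}
\label{MainThm}
For each even integer $g\geq 2$ there is a sequence of primitive characters $\chi\md{q}$ of order $g$, with $q\to\infty$, along which
\begin{equation}
\label{eq:Main}
M(\chi) \gg_g \sqrt q\log\log q .
\end{equation}
The implied constant may be taken to be $1/(\pi g^2)+o(1)$.
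\end{Thm}

The case $g=2$ of \eqref{eq:Main} is due to Paley \cite{Pa}, and Granville and Soundararajan \cite{GS} obtained all even $g$ on the GRH. We know of three earlier unconditional proofs. In \cite{GLeven}, an odd quadratic character which equals $1$ at all small positive integers is twisted by an odd primitive character $\psi\md{m}$ of order $g$, whose prime modulus comes from Dirichlet's theorem. The sum is then expanded by P\'olya's formula, the expansion is shortened by a maximal inequality from \cite{GLodd}, and $\psi$ is removed by averaging over the points $b/m$. Bober \cite{Bo} uses the same construction. He shows that the mean of the character sum over a short interval is approximated by a short piece of its Fourier series, and evaluates that piece asymptotically in terms of the Gauss sum of $\psi$. Lamzouri \cite{La} produces large values of $L(1,\chi)$ by means of zero density estimates and high moments. His argument is deeper, and it gives the constant $e^\gamma/\pi+o(1)$, which is conjectured to be optimal. We make no attempt to match the constants in these papers.

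Our proof rests on the observation that $\psi$ need not be removed at all, since it equals $1$ on the progression $1\md{m}$. At the small frequencies $n$ in this progression, the Fourier coefficients of the character sum are a common multiple of $1/|n|$, and they already add up to a logarithm. A Fej\'er kernel moved onto the progression selects exactly these coefficients and still has $L^1$ norm $1$. There is thus no series to truncate and no error term to estimate. Moreover, the parity, primitivity and Gauss sum of $\psi$ play no role, so we may take $m=g^2$, and we need nothing about the distribution of primes.

The use of reciprocity and of Fej\'er's kernel in this problem goes back to Paley (see also \cite[Lemma 2.2]{GLodd}). The twist by $\psi$ is taken from \cite{GLeven}, and integrating the character sum itself is in the spirit of \cite{Bo}. What we add is the restriction to a single progression. Section 2 proves the two ingredients, one analytic and one arithmetic, and Section 3 deduces the theorem.

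\section{Ingredients}

Write $e(x):=e^{2\pi i x}$, and $\sgn(n):=n/|n|$ for $n\neq0$. If $\chi\md{q}$ is primitive, then for every integer $n$
\begin{equation}
\label{eq:Gauss}
\sum_{a=1}^{q}\chi(a)\,e\Big(\frac{an}{q}\Big)=\overline{\chi}(n)\,\tau(\chi),
\qquad\text{where}\quad |\tau(\chi)|=\sqrt q ;
\end{equation}
see \cite[Chapter 9]{Da}. Here $\tau(\chi)$ is the Gauss sum.

We first show that $M(\chi)$ is large if $\chi$ agrees with the sign function along a progression.

\begin{lem}
\label{lem:Fejer}
Let $m,H\geq2$ be integers, and let $\chi\md{q}$ be a nonprincipal primitive character such that
\begin{equation}
\label{eq:Sign}
\chi(n)=\sgn(n)\qquad\text{whenever } n\equiv1\md{m}\text{ and } |n|\leq mH .
\end{equation}
Then
\[
M(\chi)\geq\frac{\sqrt q}{\pi m}\log H .
\]
\end{lem}

\begin{proof}
Put $S(x):=\sum_{1\leq a\leq qx}\chi(a)$. Since $\sum_{a=1}^q\chi(a)=0$, it follows from \eqref{eq:Gauss} that for every integer $n\neq0$,
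\begin{equation}
\label{eq:Coeff}
\int_0^1 S(x)e(nx)\,dx
=\sum_{a=1}^{q}\chi(a)\,\frac{1-e(an/q)}{2\pi i n}
=-\frac{\tau(\chi)}{2\pi i}\cdot\frac{\overline{\chi}(n)}{n}.
\end{equation}
If $n=1+mh$ with $|h|<H$, the last factor is $1/|n|$, by \eqref{eq:Sign}. The kernel
\[
K(x):=\frac1H\bigg|\sum_{j=1}^{H}e(jmx)\bigg|^2
=\sum_{|h|<H}\Big(1-\frac{|h|}{H}\Big)e(mhx)
\]
is nonnegative and has integral $1$ over $[0,1]$. Hence \eqref{eq:Coeff} gives
\[
M(\chi)\geq\bigg|\int_0^1 S(x)e(x)K(x)\,dx\bigg|
=\frac{\sqrt q}{2\pi}\sum_{|h|<H}\frac{1-|h|/H}{|1+mh|}.
\]
Pair $h$ with $-h$. As $\frac1{mh+1}+\frac1{mh-1}\geq\frac2{mh}$ for $h\geq1$, the last sum is at least
\[
1+\frac2m\sum_{h=1}^{H-1}\Big(\frac1h-\frac1H\Big)
\geq 1+\frac2m(\log H-1)\geq\frac2m\log H. \qedhere
\]
\end{proof}

Next we write down characters of order $g$ which satisfy the hypothesis of the lemma.

\begin{pro}
\label{prop:Chi}
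Let $g\geq2$ be even, let $H\geq2$ be an integer, and put $m=g^2$ and $N=mH$. There is a primitive character $\chi$ of order $g$ and conductor $q\leq N^N$ which satisfies \eqref{eq:Sign}.
\end{pro}

\begin{proof}
Let $Q=N!-1$, and consider the Jacobi symbol modulo $Q$. Since $N\geq8$ we have $Q\equiv7\md{8}$, so $\big(\frac{-1}{Q}\big)=-1$ and $\big(\frac{2}{Q}\big)=1$. For an odd prime $p\leq N$, quadratic reciprocity gives $\big(\frac pQ\big)=\big(\frac{-Q}{p}\big)=\big(\frac1p\big)=1$. By multiplicativity,
\begin{equation}
\label{eq:Jacobi}
\Big(\frac nQ\Big)=\sgn(n)\qquad\text{for } 1\leq|n|\leq N .
\end{equation}

As $(1+g)^j\equiv1+jg\md{m}$, the element $1+g$ has order $g$ in $(\Z/m\Z)^\times$. A finite abelian group is isomorphic to its dual, so some character $\psi\md{m}$ has order $g$. The moduli $m$ and $Q$ are coprime, because $m\mid N!$. By the Chinese Remainder Theorem, the character $\psi(\cdot)\big(\frac{\cdot}{Q}\big)$ modulo $mQ$ therefore has order $\operatorname{lcm}(g,2)=g$. It is induced by a primitive character $\chi\md{q}$ of the same order, and $q\leq mQ\leq N\cdot N!\leq N^N$. Finally, if $n\equiv1\md{m}$ and $|n|\leq N$, then $n$ is coprime to $mQ$ and $\psi(n)=1$, so $\chi(n)=\sgn(n)$ by \eqref{eq:Jacobi}.
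\end{proof}

\section{Proof of Theorem \ref{MainThm}}

For each integer $H\geq2$, take the character $\chi\md{q}$ of order $g$ given by Proposition \ref{prop:Chi}. The trivial bound and Lemma \ref{lem:Fejer} show that
\[
q\geq M(\chi)\geq\frac{\sqrt q}{\pi g^2}\log H .
\]
In particular $q\to\infty$ as $H\to\infty$. On the other hand $q\leq N^N$ with $N=g^2H$, so
\[
\log\log q\leq\log(N\log N)=\big(1+o(1)\big)\log H .
\]
Therefore
\[
M(\chi)\geq\Big(\frac1{\pi g^2}+o(1)\Big)\sqrt q\log\log q ,
\]
which proves the theorem. \qed

\begin{rem}
The characters constructed in \cite{GLeven} are even, and this can be arranged here too. We have $\chi(-1)=-\psi(-1)$, so it is enough to make $\psi$ odd. If $\psi$ is even, multiply it by the odd character modulo $4$. That character is quadratic and is not a power of $\psi$, and $4\mid m$, so the product is an odd character modulo $m$ of order $g$.
\end{rem}

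\end{document}
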